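\documentclass{article}
\usepackage[a4paper, total={6.5in, 10in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\csp}{\mathrm{CSP}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\sA}{\mathbb{A}}
\newcommand{\sB}{\mathbb{B}}
\newcommand{\sH}{\mathbb{H}}
\newcommand{\inst}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Quasi J\'{o}nsson Operations Imply Bounded Width\\
(For fo-expansions of finitely bounded homogeneous cores without the strict order property)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
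Barto and Kozik proved that local consistency solves the CSP of every finite structure preserved by J\'{o}nsson operations. For infinite structures the analogous statement was known in two cases: over symmetric binary cores with free amalgamation, and over neoliberal structures with finite duality. We prove it for first-order expansions of every finitely bounded homogeneous core that does not have the strict order property. This class contains both earlier classes, and on them we obtain the same relational width as before. It also contains all finitely bounded homogeneous cores that have free amalgamation, have a simple theory, or are finite. Finite boundedness is necessary: we show that all Henson digraphs have quasi J\'{o}nsson polymorphisms, although some of them have an undecidable CSP.
\end{abstract}

\section{Introduction}

For a relational structure $\sB$, the problem $\csp(\sB)$ asks whether a given finite set of constraints over the relations of $\sB$ can be satisfied. If $\sB$ is finite, then the problem is in P or NP-complete, and the identities satisfied by the polymorphisms of $\sB$ determine which~\cite{Bulatov,Zhuk}. The road to this theorem passed through tractability results for particular identities. One of them, due to Barto and Kozik~\cite{BK09}, says that J\'{o}nsson operations imply bounded width, that is, solvability by local consistency. It led to the characterization of all finite structures of bounded width~\cite{BK14}.

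For infinite structures the central open problem is the conjecture of Bodirsky and Pinsker, which we state in the form given in~\cite{BP}.

\begin{conjecture}
\label{conj}
Let $\sB$ be the core of a finite-signature first-order reduct of a finitely bounded homogeneous structure. If $\sB$ has a pseudo-Siggers polymorphism, then $\csp(\sB)$ is in P.
\end{conjecture}

Few identities are known to imply tractability in this setting. Quasi near-unanimity operations do~\cite{BD}, and the next candidate is the following weaker condition.

\begin{definition}
Ternary operations $J_1,\dots,J_{2n+1}$ on a set $A$ form a \emph{chain of quasi J\'{o}nsson operations} if for all $x,y\in A$
\begin{align*}
J_1(x,x,y)&=J_1(x,x,x), & J_{2n+1}(x,y,y)&=J_{2n+1}(y,y,y),\\
J_i(x,y,x)&=J_i(x,x,x) && \text{for } 1\le i\le 2n+1,\\
J_{2i-1}(x,y,y)&=J_{2i}(x,y,y), & J_{2i}(x,x,y)&=J_{2i+1}(x,x,y)\quad\text{for } 1\le i\le n.
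\end{align*}
Ternary operations $D_1,\dots,D_n$ form a \emph{chain of quasi directed J\'{o}nsson operations} if
\begin{align*}
D_1(x,x,y)&=D_1(x,x,x), & D_n(x,y,y)&=D_n(y,y,y),\\
D_i(x,y,x)&=D_i(x,x,x)\quad(i\le n), & D_i(x,y,y)&=D_{i+1}(x,x,y)\quad(i<n).
\end{align*}
\end{definition}

A directed chain yields an undirected one: put $J_{2i-1}=D_i$ and $J_{2i}(x,y,z)=D_i(x,z,z)$.

Two theorems derive bounded width from such chains. Both concern a first-order expansion $\sB$ of a finitely bounded homogeneous structure $\sA$, whose forbidden substructures have at most $\ell$ elements.
\begin{itemize}
\item Wrona~\cite{Wrona} assumes that $\sA$ is a symmetric binary core with free amalgamation. He shows that a directed chain gives relational width $(2,\max(3,\ell))$.
\item Nagy, Pinsker and Wrona~\cite{NPW} assume that $\sA$ has finite duality and is \emph{$k$-neoliberal} for some $k\ge2$. The latter means that the relations of $\sA$ are the orbits of $k$-tuples, that $\Aut(\sA)$ is $(k-1)$-transitive, and that fixing $k-1$ points fixes no further point. They show that an undirected chain gives relational width $(k,\max(k+1,\ell))$.
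\end{itemize}

\subsection{The Main Result}

We replace all these assumptions on $\sA$ by one standard model-theoretic condition.

\begin{definition}
An $\omega$-categorical structure has the \emph{strict order property} if some first-order definable preorder on tuples has an infinite strictly increasing chain.
\end{definition}

\begin{theorem}
\label{thm:main}
Let $k\ge 2$. Let $\sA$ be a finitely bounded homogeneous core whose relations have arity at most $k$ and whose forbidden substructures have at most $\ell$ elements. Assume that $\sA$ does not have the strict order property. Let $\sB$ be a first-order expansion of $\sA$ preserved by a chain of quasi J\'{o}nsson operations.
\begin{enumerate}
\item $\sB$ has relational width $(2k,\max(3k,\ell))$.
\item If $\Aut(\sA)$ is transitive, then $\sB$ has relational width $(k,\max(k+1,\ell))$.
\end{enumerate}
In particular, if $\sB$ has a finite signature, then $\csp(\sB)$ is in P.
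\end{theorem}

Every finitely bounded homogeneous structure becomes a core once its orbits of $k$-tuples are added as relations.

The second item contains the theorems of~\cite{Wrona} and~\cite{NPW}, with their bounds (Section~\ref{sect:main}). Beyond them, Theorem~\ref{thm:main} applies to the following finitely bounded homogeneous cores.
\begin{itemize}
\item Those with free amalgamation, in any signature and with any number of orbits of points.
\item Those with finite duality, neoliberal or not.
\item Those with a simple theory, since simple theories do not have the strict order property. Examples arise from homogeneous equivalence relations and from the generic bipartite graph, which has neither free amalgamation nor finite duality.
\item Finite structures with all constants. For these we recover the bounded width theorem of~\cite{BK09}, with a weaker bound on the width.
\end{itemize}

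Two cases remain open. The theorem does not cover structures with the strict order property, such as $(\mathbb{Q};<)$. Like its predecessors, it treats first-order expansions and not arbitrary first-order reducts. Finite boundedness, on the other hand, cannot be removed.

\begin{theorem}
\label{thm:henson}
There is a transitive homogeneous core with two binary relations and without the strict order property that is preserved by a chain of quasi directed J\'{o}nsson operations and has an undecidable CSP.
\end{theorem}

This structure has neither bounded width nor a quasi near-unanimity polymorphism. So Barto's theorem~\cite{Barto13}, that a finite structure of finite signature with J\'{o}nsson polymorphisms has a near-unanimity polymorphism, has no analogue for all $\omega$-categorical structures.

\subsection{Bounded (Strict) Width Collapses}

Over finite domains, bounded width implies relational width $(2,3)$~\cite{Barto16}. Over infinite domains, the two bounds in Theorem~\ref{thm:main} were obtained in~\cite{MNPW} from assumptions on canonical polymorphisms. For templates of bounded strict width, bounds depending only on $\sA$ were proved over special structures $\sA$ in~\cite{Wrona20,NP,Wrona}. We obtain such a collapse throughout our class.

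\begin{corollary}
Let $\sA$ be as in Theorem~\ref{thm:main}. Every first-order expansion of $\sA$ with bounded strict width has relational width $(2k,\max(3k,\ell))$. If $\Aut(\sA)$ is transitive, then it has relational width $(k,\max(k+1,\ell))$.
\end{corollary}

\begin{proof}
Bounded strict width gives a quasi near-unanimity polymorphism~\cite{BD}, which gives a chain of quasi J\'{o}nsson polymorphisms~\cite[Section~6.9]{Book}. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Implications and Absorption}

The proofs in~\cite{Wrona,NPW} show that the templates considered there cannot define certain cycles of implications between sets of orbits. In our class such cycles do occur; 2-SAT is an example. We therefore allow them and show that they can always be traversed backwards.

The general scheme is that of Barto and Kozik~\cite{BK09,BK14}, which~\cite{Wrona} also follows: shrink a consistent instance along a terminal component of a graph of implications. In the finite case one uses that singletons are absorbing for J\'{o}nsson operations. In the infinite case one has to shrink to orbits, and these need not be absorbing.

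The main new step is Proposition~\ref{prop:reversible}. It says that, without the strict order property, restricting to orbits preserves reversibility just as restricting to singletons does. Its proof is related in spirit to the theorem of Gyenizse and Mar\'{o}ti~\cite{GM} that finite algebras with J\'{o}nsson terms have distributive quasiorder lattices. We also use the argument behind J\'{o}nsson's lemma~\cite{Jonsson}.

\subsection{Organisation of the Article}

Section~\ref{sect:prelim} fixes notation. Section~\ref{sect:width} introduces two properties of relational clones and derives bounded width from them. Section~\ref{sect:algebra} obtains both properties from a chain of quasi J\'{o}nsson operations. Section~\ref{sect:main} completes the proof of Theorem~\ref{thm:main} and compares it with the earlier results. Section~\ref{sect:henson} proves Theorem~\ref{thm:henson}.

\section{Preliminaries}
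\label{sect:prelim}

\subsection{Structures and Orbits}

All structures are relational and at most countable. A structure is \emph{homogeneous} if every isomorphism between its finite substructures extends to an automorphism. A structure of finite signature is \emph{finitely bounded} if the finite structures that embed into it are exactly those that omit finitely many \emph{forbidden substructures}. It is a (model-complete) \emph{core} if each endomorphism agrees on each finite set with some automorphism.

Until the end of Section~\ref{sect:main}, $\sA$ is a finitely bounded homogeneous core with domain $A$, and $k\ge2$ and $\ell$ are as in Theorem~\ref{thm:main}. The structure $\sB$ is a first-order expansion of $\sA$. We put
\[
G=\Aut(\sA),\qquad L=\max(k+1,\ell).
\]
Orbits and invariance always refer to $G$. For each $n$ there are finitely many orbits of $n$-tuples, and a relation is first-order definable if and only if it is invariant. By homogeneity, two tuples lie in the same orbit if and only if their corresponding subtuples of length at most $k$ do.

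\subsection{Primitive-Positive Definability and Polymorphisms}

A relation is \emph{pp-definable} if it can be defined in $\sB$ using atomic formulas, equality, conjunction and existential quantification. These relations form the \emph{relational clone} of $\sB$. They are invariant, and they are preserved by all polymorphisms of $\sB$, which we apply to tuples coordinatewise. Since $\sA$ is a core, every orbit is pp-definable~\cite[Theorem~4.5.1]{Book}.

A \emph{congruence} of a pp-definable relation $\Pi$ is a pp-definable equivalence relation on $\Pi$. There are finitely many of them, and they form a lattice. The meet is intersection. The join $\alpha\vee\beta$ is the transitive closure of $\alpha\cup\beta$; it is pp-definable because the increasing sequence of invariant relations $(\alpha\circ\beta)^n$ stabilizes.

\subsection{Constraints, CSP and Minimality}

A \emph{constraint} $C$ consists of a finite set $V(C)$ of variables, its \emph{scope}, and a pp-definable relation $D_C\subseteq A^{V(C)}$. An \emph{instance} is a finite family of constraints. It is \emph{non-trivial} if no $D_C$ is empty. A \emph{solution} is an assignment $f$ with $f|_{V(C)}\in D_C$ for all $C$.

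\begin{definition}
An instance is \emph{$(m,n)$-minimal} if
\begin{enumerate}
\item every set of at most $n$ variables is contained in the scope of some constraint, and
\item for every set $T$ of at most $m$ variables, all constraints whose scope contains $T$ have the same projection to $T$.
\end{enumerate}
We denote this projection by $D_T$. The structure $\sB$ has \emph{relational width $(m,n)$} if every non-trivial $(m,n)$-minimal instance has a solution.
\end{definition}

If the signature is finite, then every instance of $\csp(\sB)$ can be turned in polynomial time into a $(m,n)$-minimal instance with the same solutions; see, e.g.,~\cite{MNPW}. Hence bounded relational width implies that $\csp(\sB)$ is in P.

\section{Distributive and Reversible Relational Clones Imply Bounded Width}
\label{sect:width}

A \emph{transition relation} is a pp-definable relation $\Phi\subseteq A^d\times A^e\times A^d$. We view $(u,w,u')\in\Phi$ as an arc from $u$ to $u'$ with \emph{label} $w$. Labels may be empty. A \emph{walk} of length $m$ is a tuple $(u_0,w_1,u_1,\dots,w_m,u_m)$ with $(u_{j-1},w_j,u_j)\in\Phi$ for all $j$. We call $\Phi$
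\begin{itemize}
\item \emph{smooth} if its first and third projections are equal;
\item \emph{recurrent} if, whenever there is a walk from $u$ to $u'$, there is also a walk from $u'$ to $u$.
\end{itemize}
To form an \emph{orbit restriction} of $\Phi$, partition the $e$ label coordinates into blocks, choose an orbit for each block, and keep the arcs whose blocks lie in the chosen orbits. The result is again a transition relation.

\begin{definition}
The relational clone of $\sB$ is \emph{distributive} if every pp-definable relation has a distributive congruence lattice. It is \emph{reversible} if every smooth orbit restriction of a recurrent transition relation is recurrent.
\end{definition}

Let $\inst$ be a non-trivial $(k,L)$-minimal instance. A non-empty set of at most $k$ variables is called \emph{small}. The \emph{nodes} of $\inst$ are its constraints and its small sets; for a small set $T$ we put $V(T)=T$. A constraint $C$ is \emph{adjacent} to each small set $T\subseteq V(C)$, and there are no other adjacencies.

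A \emph{pattern} is a sequence $p=(X_0,\dots,X_m)$ of nodes in which consecutive nodes are adjacent. It is \emph{closed} if $X_m=X_0$. A \emph{realization} of $p$ is a tuple $r=(r_0,\dots,r_m)$ with $r_j\in D_{X_j}$ in which consecutive entries agree on their common variables. By minimality, every realization of an interval of $p$ extends to a realization of $p$. We put
\[
R_p=\{(r_0,r_m)\mid r\text{ realizes }p\},\qquad U+p=\{u'\mid (u,u')\in R_p\text{ for some }u\in U\},
\]
and write $pq$ for the concatenation of patterns. If $p$ is closed, then $R_p$ is a smooth transition relation with empty labels.

\begin{definition}
The instance $\inst$ is \emph{recurrent} if $R_p$ is recurrent for every closed pattern $p$.
\end{definition}

The goal of this section is the following theorem.

\begin{theorem}
\label{thm:recurrent}
If the relational clone of $\sB$ is distributive and reversible, then every non-trivial, recurrent, $(k,L)$-minimal instance has a solution.
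\end{theorem}

\subsection{Closed patterns}

Recurrence can be enforced by a larger amount of consistency. The argument is the usual one for Prague instances~\cite{BK14}.

\begin{lemma}
\label{lem:initial}
Every non-trivial $(2k,\max(3k,\ell))$-minimal instance is $(k,L)$-minimal and recurrent.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $p=(X_0,\dots,X_m)$ be closed with $m>0$. Consider the digraph on the pairs $(j,u)$ with $j\in\mathbb{Z}_m$ and $u\in D_{X_j}$. It has an arc from $(j,u)$ to $(j+1,u')$ if $u$ and $u'$ agree on their common variables. It suffices to show that every arc lies on a closed walk.

Every arc belongs to a path $(j,u)\to(j+1,t)\to(j+2,u')$ in which $X_{j+1}$ is a constraint. So we need a walk from $(j+2,u')$ to $(j,u)$. Let $T_0=X_j$, $T_1=X_{j+2}$, \dots, $T_h=T_0$ be the small sets met in one round of $p$. We construct $u_1=u',u_2,\dots,u_h$ such that $u\cup u_i$ is a map belonging to $D_{T_0\cup T_i}$. For $i=1$ this is witnessed by $t$.

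Given $u_i$, extend $u\cup u_i$ to a tuple of a constraint whose scope contains $T_0\cup T_i\cup T_{i+1}$. Let $u_{i+1}$ be the restriction of that tuple to $T_{i+1}$. Then $u_i\cup u_{i+1}\in D_{T_i\cup T_{i+1}}$, so it extends to a tuple of the constraint that lies between $T_i$ and $T_{i+1}$ in $p$. This gives the next two arcs of the walk. Finally, $u_h=u$ because $T_h=T_0$.
\end{proof}

The next lemma shows that a closed pattern cannot permute its connected components. Distributivity lets us follow a component through one variable at a time, so consistency on triples of variables is enough.

\begin{lemma}
\label{lem:linked}
Assume that the relational clone of $\sB$ is distributive. Let $p=(X_0,\dots,X_m)$ be a closed pattern in a non-trivial $(k,L)$-minimal instance. Let $\Pi$ be the set of its realizations, and let $\eta_j$ be the congruence of $\Pi$ given by equality of the $j$-th entries. If $r,r'\in\Pi$ and $r_0=r'_m$, then $(r,r')\in\eta_0\vee\eta_m$.
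\end{lemma}

\begin{proof}
Put $\lambda=\eta_0\vee\eta_m$. If $s,s'\in\Pi$ and $s_j=s'_j$, then $(s_0,\dots,s_j,s'_{j+1},\dots,s'_m)$ is a realization. It is $\eta_0$-related to $s$ and $\eta_m$-related to $s'$. Hence $\eta_j\subseteq\lambda$ for every $j$.

Suppose that $(r,r')\notin\lambda$. Let $\mu\supseteq\lambda$ be a maximal congruence not containing $(r,r')$. For $y\in V(X_j)$, let $\eta_{j,y}$ be the congruence given by $s_j(y)=s'_j(y)$. By distributivity,
\[
\mu=\mu\vee\eta_j=\bigcap_{y\in V(X_j)}(\mu\vee\eta_{j,y}).
\]
One of the congruences on the right omits $(r,r')$, and by maximality it equals $\mu$. So for each $j$ there is a variable $y_j\in V(X_j)$ with $\eta_{j,y_j}\subseteq\mu$. Thus there is a function $h_j$ such that the $\mu$-class of every $s\in\Pi$ is $h_j(s_j(y_j))$.

For variables $y,y'$, not necessarily distinct, let $S(y,y')=\{(f(y),f(y'))\mid f\in D_{\{y,y'\}}\}$. One of $X_j,X_{j+1}$ is a constraint whose scope contains both $y_j$ and $y_{j+1}$. So for every $(b,c)\in S(y_j,y_{j+1})$ some $s\in\Pi$ has $s_j(y_j)=b$ and $s_{j+1}(y_{j+1})=c$. Therefore
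\begin{equation}
\label{eq:step}
h_j(b)=h_{j+1}(c)\quad\text{for all }(b,c)\in S(y_j,y_{j+1}).
\end{equation}

We show by induction on $j$ that $h_0(a)=h_j(b)$ for all $(a,b)\in S(y_0,y_j)$. For $j=0$ we have $a=b$. For the step, let $(a,c)\in S(y_0,y_{j+1})$. Since $k\ge2$ and $L\ge3$, this pair extends to a tuple of a constraint whose scope contains $y_0,y_j,y_{j+1}$. Let $b$ be the value of that tuple at $y_j$. Then $h_0(a)=h_j(b)=h_{j+1}(c)$, by the induction hypothesis and~\eqref{eq:step}.

Now let $u=r_0=r'_m$. Then $(u(y_0),u(y_m))\in S(y_0,y_m)$, and hence $h_0(r_0(y_0))=h_m(r'_m(y_m))$. This says that $(r,r')\in\mu$, a contradiction.
\end{proof}

\subsection{Shrinking an instance}

\begin{proposition}
\label{prop:shrink}
Assume that the relational clone of $\sB$ is distributive and reversible. Let $\inst$ be non-trivial, recurrent and $(k,L)$-minimal, and suppose that $D_{T_0}$ is not a single orbit for some small set $T_0$. Then the relations of $\inst$ can be replaced by pp-definable subsets, at least one of them proper, so that the new instance is non-trivial, recurrent and $(k,L)$-minimal.
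\end{proposition}

\begin{proof}
Fix an orbit $O\subsetneq D_{T_0}$. Consider all pairs $(X,U)$ such that $U\ne D_X$ and $U=O+q$ for some pattern $q$ from $T_0$ to $X$. The sets $U$ are non-empty and pp-definable. So there are finitely many such pairs, and $(T_0,O)$ is one of them. Draw an arc from $(X,U)$ to $(Y,U')$ if $X$ and $Y$ are adjacent and $U'=U+(X,Y)$. Let $\cK$ be a strongly connected component of this digraph that no arc leaves.

\begin{claim}
\label{claim:unique}
If $(X,U)$ and $(X,U')$ both belong to $\cK$, then $U=U'$.
\end{claim}

\begin{proof}
There are closed patterns $p=(X_0,\dots,X_m)$ and $q$, both starting at $X$, with $U+p=U'$ and $U'+q=U$. Let $r$ realize $p$. If $r_0\in U$, then $r_m\in U'$.

Conversely, suppose that $r_m\in U'$. Continue from $r_m$ along $q$ to some $v$; then $v\in U$ and $(r_0,v)\in R_{pq}$. By recurrence there is a walk of $R_{pq}$ from $v$ to $r_0$. Since $U+pq=U$, we get $r_0\in U$.

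In the notation of Lemma~\ref{lem:linked}, we have shown that the set
\[
Z=\{r\in\Pi\mid r_0\in U\}=\{r\in\Pi\mid r_m\in U'\}
\]
is a union of $\eta_0$-classes and a union of $\eta_m$-classes. So it is a union of classes of $\eta_0\vee\eta_m$. Given $u\in D_X$, choose $r,r'\in\Pi$ with $r_0=u=r'_m$. By Lemma~\ref{lem:linked}, $r\in Z$ if and only if $r'\in Z$. That is, $u\in U$ if and only if $u\in U'$.
\end{proof}

Call a node $X$ \emph{marked} if $(X,U)\in\cK$ for some $U$, and in that case put $D'_X=U$. For an unmarked node put $D'_X=D_X$. Let $\inst'$ be the instance with the relations $D'_C$. It is non-trivial.

\smallskip\noindent\textbf{Minimality.}
Let $T$ be a small set adjacent to a constraint $C$. We check that the projection of $D'_C$ to $T$ is $D'_T$. Recall that $D_C$ projects onto $D_T$.
\begin{itemize}
\item Suppose that $T$ is marked. The preimage of $D'_T$ in $D_C$ is a proper subset of $D_C$. Since no arc leaves $\cK$, the node $C$ is marked, and by Claim~\ref{claim:unique} this preimage is $D'_C$. Its projection is $D'_T$.
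\item Suppose that $T$ is unmarked and $C$ is marked. The projection of $D'_C$ is all of $D_T$, since otherwise $T$ would be marked.
\item If both are unmarked, nothing has changed.
\end{itemize}
Thus $\inst'$ is $(k,L)$-minimal, and the set it attaches to a node $X$ is $D'_X$. The first case also shows that some constraint is marked, so some relation has become smaller.

\smallskip\noindent\textbf{Recurrence.}
Let $p=(X_0,\dots,X_m)$ be closed, and let $P$ be the set of those $j$ for which $X_j$ is marked. For $j\in P$ choose a pattern $q_j$ of $\inst$ with $D'_{X_j}=O+q_j$. Define a transition relation by
\[
\Phi=\bigl\{\,(r_0,(z_j)_{j\in P},r_m)\ \bigm|\ r\text{ realizes $p$ in $\inst$, and }(z_j,r_j)\in R_{q_j}\text{ for all }j\in P\,\bigr\}.
\]
Every $r_j\in D_{X_j}$ admits some $z_j$. So forgetting the labels of $\Phi$ gives $R_p$, and $\Phi$ is recurrent.

Let $\Phi'$ be the orbit restriction of $\Phi$ that requires $z_j\in O$ for all $j\in P$. A suitable $z_j\in O$ exists exactly when $r_j\in D'_{X_j}$. So forgetting the labels of $\Phi'$ gives the relation of the pattern $p$ in $\inst'$. This relation is smooth because $\inst'$ is minimal. By reversibility it is recurrent.
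\end{proof}

The last step is standard; compare~\cite{MNPW,NP}. It is the only place where finite boundedness is used.

\begin{lemma}
\label{lem:orbits}
A non-trivial $(k,L)$-minimal instance in which $D_T$ is a single orbit for every small set $T$ has a solution.
\end{lemma}

\begin{proof}
Every set $W$ of at most $L$ variables lies in the scope of a constraint. So there is $f_W\colon W\to A$ with $f_W|_T\in D_T$ for all small $T\subseteq W$.

Write $x\sim y$ if the maps in $D_{\{x,y\}}$ are constant. The maps $f_W$ with $|W|\le3$ show that $\sim$ is an equivalence relation. Define a structure on its classes as follows. A relation $R$ of $\sA$ holds on $([x_1],\dots,[x_n])$ if the maps in $D_{\{x_1,\dots,x_n\}}$ satisfy $R(x_1,\dots,x_n)$. This does not depend on the representatives: change them one at a time and use $f_W$ with $|W|\le k+1$.

Every substructure with at most $\ell$ elements embeds into $\sA$, via $f_W$ for a set $W$ of representatives. So no forbidden substructure occurs, and the whole structure embeds into $\sA$. Let $f$ be the resulting assignment to the variables. By homogeneity, $f|_T\in D_T$ for every small $T$.

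Let $C$ be a constraint and $t\in D_C$. On every small subset of $V(C)$, the maps $f$ and $t$ lie in the same orbit. Hence $f|_{V(C)}$ lies in the orbit of $t$, and therefore in $D_C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recurrent}]
Apply Proposition~\ref{prop:shrink} as long as possible. Each application decreases the total number of orbits in the constraints, so the process stops. The final instance has a solution by Lemma~\ref{lem:orbits}, and this is also a solution of the original instance.
\end{proof}

\section{Chains of Quasi J\'{o}nsson Operations Make Relational Clones Distributive and Reversible}
\label{sect:algebra}

In this section $\sB$ is preserved by a chain of quasi J\'{o}nsson operations, and $\sA$ does not have the strict order property. Each assumption enters through one observation. The first is essentially~\cite[Observation~16]{NPW}.

\begin{observation}
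\label{obs:local}
Let $a,b$ be tuples over $A$ of the same length. There are ternary polymorphisms $J_1,\dots,J_{2n+1}$ of $\sB$ with the following properties.
\begin{enumerate}
\item[(J1)] $J_i(x,y,x)=x$ for all $i$, all entries $x$ of $a$ or $b$, and all $y\in A$.
\item[(J2)] If an equivalence relation relates $J_i(a,a,b)$ to $J_i(a,b,b)$ for every $i$, then it relates $a$ to $b$.
\end{enumerate}
\end{observation}

\begin{proof}
In a chain of quasi J\'{o}nsson polymorphisms, the endomorphism $x\mapsto J_i(x,x,x)$ does not depend on $i$. Since $\sA$ is a core, it agrees with some $g\in G$ on the entries of $a$ and $b$. Replace each $J_i$ by $g^{-1}J_i$. This gives (J1). For (J2), follow the identities
\[
a=J_1(a,a,b),\quad J_1(a,b,b)=J_2(a,b,b),\quad J_2(a,a,b)=J_3(a,a,b),\quad\dots,\quad J_{2n+1}(a,b,b)=b.\qedhere
\]
\end{proof}

\begin{observation}
\label{obs:nsop}
Let $\preceq$ be an invariant preorder on an invariant set of tuples. If $u\preceq v$ and $u,v$ lie in the same orbit, then $v\preceq u$.
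\end{observation}

\begin{proof}
Let $v=gu$ with $g\in G$. If $v\not\preceq u$, then $u,gu,g^2u,\dots$ is an infinite strictly increasing chain.
\end{proof}

Distributivity follows from J\'{o}nsson's classical computation~\cite{Jonsson}.

\begin{proposition}
\label{prop:distributive}
The relational clone of $\sB$ is distributive.
\end{proposition}

\begin{proof}
Let $\alpha,\beta,\gamma$ be congruences of a pp-definable relation, and let $(a,b)\in\alpha\cap(\beta\vee\gamma)$. Choose $a=c_0,\dots,c_s=b$ with consecutive terms related by $\beta$ or $\gamma$. Take the operations of Observation~\ref{obs:local} for $a,b$.

Each $J_i(a,c_j,b)$ is $\alpha$-related to $J_i(a,c_j,a)=a$. So consecutive terms of $J_i(a,c_0,b),\dots,J_i(a,c_s,b)$ are related by $\alpha\cap\beta$ or by $\alpha\cap\gamma$. By (J2), $(a,b)\in(\alpha\cap\beta)\vee(\alpha\cap\gamma)$.
\end{proof}

\subsection{Two closed walks with the same labels}

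Let $\Phi$ be a transition relation. Only finitely many orbits of tuples lie on closed walks of positive length. So we can fix $M\ge1$ such that each of these tuples lies on a closed walk of length $M$. Let $\cC$ be the pp-definable set of all closed walks of length $M$, with their labels.

For $c,c'\in\cC$, write $c\preceq c'$ if there is a walk of length divisible by $M$, possibly $0$, from the start of $c$ to the start of $c'$. This is an invariant preorder. Write $c\approx c'$ if $c\preceq c'\preceq c$, and $c\prec c'$ if $c\preceq c'$ and $c'\not\preceq c$.

A walk witnessing $c\preceq c'$ can be lengthened by going around $c'$. So any finitely many witnesses can be given the same length. It follows that $\preceq$ is preserved by all polymorphisms of $\sB$.

\begin{lemma}
\label{lem:align}
Suppose that the label coordinates of $\Phi$ are partitioned into blocks such that the projection of $\Phi$ to each block is a single orbit. If $\Phi$ is smooth and not recurrent, then there are $a,b\in\cC$ with $b\prec a$ that have the same sequence of labels.
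\end{lemma}

\begin{proof}
We first find some pair $b\prec a$. Take a walk from $u$ to $u'$ such that there is no walk from $u'$ to $u$. By smoothness it extends infinitely in both directions. Each of the two infinite extensions visits some orbit twice. By Observation~\ref{obs:nsop}, applied to reachability, each of them therefore meets a closed walk of positive length.

We obtain a walk from some $v$ through $u$ and $u'$ to some $v'$, where $v$ and $v'$ lie on closed walks of positive length. By moving $v'$ along its closed walk, we make the length of the walk from $v$ to $v'$ divisible by $M$. There is no walk from $v'$ to $v$. So members $b,a\in\cC$ starting at $v$ and $v'$, respectively, satisfy $b\prec a$.

By Observation~\ref{obs:nsop}, a strictly increasing chain in $\cC$ meets each orbit at most once. Hence there is a \emph{covering pair}: a pair $b\prec a$ with no $c$ such that $b\prec c\prec a$. A member of $\cC$ has $M$ labels, each divided into blocks. Choose a covering pair $b\prec a$ that agrees on as many of these blocks as possible. Suppose, for a contradiction, that $a$ and $b$ differ on a block $\zeta$.

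Let $\preceq_\zeta$ be the smallest preorder on $\cC$ that contains $\preceq$ and all pairs that agree on $\zeta$. It is invariant. The $\zeta$-blocks of $a$ and $b$ lie in the same orbit, so there is $g\in G$ such that $gb$ agrees with $a$ on $\zeta$. Then $b\preceq_\zeta a\preceq_\zeta gb$. Observation~\ref{obs:nsop} gives $gb\preceq_\zeta b$, and hence $a\preceq_\zeta b$. So there is a sequence
\[
a=c_0,\ c_1,\ \dots,\ c_s=b
\]
in $\cC$ such that, for each $j$, either $c_j\preceq c_{j+1}$, or $c_j$ and $c_{j+1}$ agree on $\zeta$.

Take the operations of Observation~\ref{obs:local} for $a,b$. For every $i$ and every $c\in\cC$, (J1) gives
\[
b=J_i(b,c,b)\preceq J_i(a,c,b)\preceq J_i(a,c,a)=a.
\]
As the pair is covering, $J_i(a,c,b)\approx a$ or $J_i(a,c,b)\approx b$. By (J2) there is an $i$ with $J_i(a,a,b)\not\approx J_i(a,b,b)$. Since $J_i(a,b,b)\preceq J_i(a,a,b)$, we must have $J_i(a,a,b)\approx a$ and $J_i(a,b,b)\approx b$. Hence for some $j$
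\[
a':=J_i(a,c_j,b)\approx a\qquad\text{and}\qquad b':=J_i(a,c_{j+1},b)\approx b.
\]
In particular, $b'\prec a'$ is a covering pair.

We cannot have $c_j\preceq c_{j+1}$, as this would give $a'\preceq b'$. So $c_j$ and $c_{j+1}$ agree on $\zeta$, and therefore $a'$ and $b'$ agree on $\zeta$. By (J1), they also agree on every block on which $a$ and $b$ agree. This contradicts the choice of $a$ and $b$.
\end{proof}

\subsection{Reversing walks}

\begin{proposition}
\label{prop:reversible}
The relational clone of $\sB$ is reversible.
\end{proposition}

\begin{proof}
Let $\Psi$ be a recurrent transition relation, and let $\Phi$ be a smooth orbit restriction of $\Psi$. Suppose that $\Phi$ is not recurrent. Lemma~\ref{lem:align} gives closed walks $b\prec a$ of $\Phi$, of length $M$, with the same labels. Let $a_0$ and $b_0$ be their starts.

There is a walk of $\Phi$, and hence of $\Psi$, from $b_0$ to $a_0$ whose length is divisible by $M$. Since $\Psi$ is recurrent, it is the initial part of a closed walk of $\Psi$. Go $M$ times around that closed walk and delete the initial part. What remains is a walk $c$ of $\Psi$ from $a_0$ to $b_0$, of length $sM$ for some $s$.

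Let $a^s$ and $b^s$ be the walks that go $s$ times around $a$ and $b$. Take the operations of Observation~\ref{obs:local} for $a,b$. Then $J_i(a^s,c,b^s)$ is a walk of $\Psi$. Since $a^s$ and $b^s$ have the same labels, (J1) shows that this walk has those labels too. So it is a walk of $\Phi$.

It leads from $J_i(a_0,a_0,b_0)$ to $J_i(a_0,b_0,b_0)$, and its length is $sM$. Hence $J_i(a,a,b)\preceq J_i(a,b,b)$. The opposite inequality follows from $b\preceq a$. So $J_i(a,a,b)\approx J_i(a,b,b)$ for all $i$, and (J2) gives $a\approx b$, a contradiction.
\end{proof}

In the transitive case, recurrence needs no additional consistency.

\begin{proposition}
\label{prop:transitive}
If $G$ is transitive, then every smooth pp-definable relation $R\subseteq A^d\times A^d$ is recurrent. In particular, every non-trivial $(k,L)$-minimal instance is recurrent.
\end{proposition}

\begin{proof}
Let $\Phi=\{(u,u,u')\mid(u,u')\in R\}$, and let each label coordinate be a block of its own. If $R$ is not recurrent, then Lemma~\ref{lem:align} applies and gives $b\prec a$ with the same labels. The first label of a walk of $\Phi$ is its start. So $a$ and $b$ have the same start, and $a\preceq b$, a contradiction.
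\end{proof}

\section{Main Result}
\label{sect:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:distributive} and~\ref{prop:reversible}, the relational clone of $\sB$ is distributive and reversible. By Theorem~\ref{thm:recurrent}, every non-trivial, recurrent, $(k,L)$-minimal instance therefore has a solution. The first item now follows from Lemma~\ref{lem:initial}, and the second from Proposition~\ref{prop:transitive}.
\end{proof}

It remains to check that the earlier theorems are special cases. A homogeneous structure has \emph{free amalgamation} if, whenever two finite structures embed into it and agree on their intersection, their union also embeds. Of finite duality we need only the following consequence, for a structure whose relations include the orbits of $k$-tuples.
\begin{itemize}
\item[(FD)] There is $d\ge1$ with this property. A finite set of constraints, each placing $k$ distinct variables in an orbit of injective $k$-tuples, is satisfiable whenever all its subsets involving at most $d$ variables are.
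\end{itemize}
The case of free amalgamation in the next proposition is known~\cite{Conant}; we include the short proof.

\begin{proposition}
\label{prop:examples}
Let a homogeneous structure have finitely many relations, of arity at most $k$, where $k\ge2$. If it has free amalgamation or satisfies (FD), then it does not have the strict order property.
\end{proposition}

\begin{proof}
Suppose that $a_0\prec a_1\prec\cdots$ is a strictly increasing chain of an invariant preorder. By Ramsey's theorem we may assume that all tuples $(a_{i_1},\dots,a_{i_k})$ with $i_1<\dots<i_k$ lie in one orbit. Then the $a_i$ share a set $K$ of entries, at fixed positions, and are otherwise pairwise disjoint. Each $a_i$ has an entry outside $K$.

Assume free amalgamation. Amalgamate the substructures on $(a_0,a_1)$ and $(a_1,a_2)$ freely over $a_1$, and embed the result. We get $b_0\prec b_1\prec b_2$ such that no tuple of a relation contains both an unshared entry of $b_0$ and an unshared entry of $b_2$. So exchanging $b_0$ and $b_2$ is an automorphism of the substructure on their entries. By homogeneity $b_2\prec b_0$, a contradiction.

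Assume (FD), and let $m>(d+1)k$. Take tuples of variables $x_i$, $i\in\mathbb{Z}_m$, that overlap in the same way as the $a_i$. For each $i$, require every $k$ distinct variables of $(x_i,\dots,x_{i+k-1})$ to lie in the orbit of the corresponding entries of $(a_0,\dots,a_{k-1})$.

A subset of these constraints that involves at most $d$ variables avoids the unshared variables of $k$ cyclically consecutive tuples. Cut the cycle there and send the $x_i$ to consecutive members of the chain; this satisfies the subset. By (FD), all the constraints can be satisfied together. Each $(x_i,\dots,x_{i+k-1})$ has at least $k$ distinct variables, so by homogeneity a solution sends it into the orbit of $(a_0,\dots,a_{k-1})$. This gives a cycle of $\prec$, a contradiction.
\end{proof}

In the setting of~\cite{Wrona}, all orbits of pairs are symmetric, so the automorphism group is transitive. The structure has the same automorphisms as one with free amalgamation, and hence does not have the strict order property. The second item of Theorem~\ref{thm:main} with $k=2$ gives relational width $(2,\max(3,\ell))$, which is the main theorem of~\cite{Wrona}.

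In the setting of~\cite{NPW}, the structure is a homogeneous core that satisfies (FD). It is $(k-1)$-transitive with $k\ge2$, and hence transitive. The same item gives relational width $(k,\max(k+1,\ell))$, which is the bound of~\cite{NPW}.

\section{Finite Boundedness Cannot Be Dropped}
\label{sect:henson}

Digraphs in this section have no loops and no $2$-cycles. Let $\cT$ be a set of finite tournaments, each with at least three vertices. The \emph{Henson digraph} $(H;E)$ is the countable homogeneous digraph that omits $\cT$ and embeds every countable digraph omitting $\cT$~\cite{Henson}. It has free amalgamation.

Let $\sH_\cT=(H;E,N)$, where $N$ holds on distinct non-adjacent vertices. This is a transitive homogeneous core. By Proposition~\ref{prop:examples} it does not have the strict order property.

We construct polymorphisms from an indicator structure, as is done for quasi near-unanimity operations in~\cite{BMOOPW}.

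\begin{lemma}
\label{lem:henson}
For every $\cT$, the structure $\sH_\cT$ is preserved by a chain $D_1,\dots,D_4$ of quasi directed J\'{o}nsson operations.
\end{lemma}

\begin{proof}
We say that $(i;x,y,z)\in\{1,2,3,4\}\times H^3$ has \emph{level} $i$. Identify these quadruples as the identities of a directed chain prescribe. The classes are of three kinds:
\begin{itemize}
\item for $x\in H$, the \emph{diagonal} class of $x$, consisting of all $(i;x,y,x)$, $(1;x,x,y)$ and $(4;y,x,x)$;
\item the classes $\{(i;x,y,y),(i+1;x,x,y)\}$ with $x\ne y$ and $i\le3$;
\item the singletons $\{(i;x,y,z)\}$ with $x,y,z$ pairwise distinct.
\end{itemize}
Let $E$ hold between two classes if they have members of the same level whose triples are related by $E$ in every coordinate. Define $N$ in the same way.

Let $Y$ be a set of classes in which any two distinct classes are joined by $E$ or $N$, in some direction. We claim that the structure induced on $Y$ maps homomorphically to $\sH_\cT$.

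A non-diagonal class with a member of level $1$ has only levels in $\{1,2\}$. One with a member of level $4$ has only levels in $\{3,4\}$. Two such classes are distinct and not joined. So one of the levels $1$ and $4$ occurs in no non-diagonal class of $Y$.

Suppose that this is level $4$. Send the diagonal class of $x$ to $x$. Send each non-diagonal class to the first coordinate of its triples. Every member of level at most $3$ has the image of its class as its first coordinate, so edges witnessed at these levels are preserved. An edge witnessed at level $4$ joins two diagonal classes. Their members of level $4$ have the image as their third coordinate, so this edge is preserved too.

If instead the missing level is $1$, the same argument works with the first and third coordinates exchanged. This proves the claim.

By the claim, neither $E$ nor $N$ has a loop, $E$ has no $2$-cycle, and no two classes are joined by both $E$ and $N$. Moreover, $E$ induces no tournament from $\cT$, since a homomorphism from a tournament to a digraph is an embedding. So the digraph $E$ on the classes embeds into $(H;E)$, and the embedding also preserves $N$. Let $D_i(x,y,z)$ be the image of the class of $(i;x,y,z)$. These operations are polymorphisms and satisfy the required identities.
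\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:henson}]
We use the counting argument of Bodirsky and Ne\v{s}et\v{r}il~\cite{BN}. Henson~\cite{Henson} constructed an infinite family of finite tournaments none of which embeds into another. If $\cT$ is a subfamily, then a member of the family maps homomorphically to $(H;E)$ exactly when it is not in $\cT$. So there are uncountably many different problems $\csp(\sH_\cT)$, and some of them are undecidable. By Lemma~\ref{lem:henson}, each $\sH_\cT$ is preserved by a chain of quasi directed J\'{o}nsson operations.
\end{proof}

\end{document}
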